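\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[Poincar\'{e} inequalities of higher order]{Self-improvement and a strict
hierarchy for Poincar\'{e} inequalities of higher order with doubling measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Poincar\'{e} inequalities of order $m$ for doubling measures on
$\mathbb{R}^{n}$, when \emph{no} inequality of first order is assumed. We show
that such an inequality with exponent $p>1$ always improves to some exponent
below $p$. This extends the Euclidean case of the Keith--Zhong theorem to every
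order.

We then find all implications among these inequalities. For $n\geq2$, order $m$
and exponent $p$ imply order $k$ and exponent $q$ if and only if $k\geq m$ and
$q\geq p$. The main step is the construction, for any $q<\infty$, of a
continuous $A_{\infty}$ weight that satisfies the inequality of order $m$ with
exponent $1$, but not that of order $m-1$ with exponent $q$. On the line all
orders are equivalent.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this paper we ask how much of the theory of first order Poincar\'{e}
inequalities survives when only an inequality of higher order is available. Let
$\mu$ be a doubling measure on $\mathbb{R}^{n}$. For a cube $Q$ of side length
$\ell(Q)$, write $E_{Q}^{\mu}f$ for the $\mu$-average of $f$ over $Q$, and set
\[
\osc_{m}(f;Q)\equiv\frac{1}{\ell(Q)^{m}}\inf_{P\in\mathcal{P}_{m}}E_{Q}^{\mu}|f-P|,
\]
where $\mathcal{P}_{m}$ is the space of polynomials of degree less than $m$. For
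$m\geq1$ and $1\leq p<\infty$, we say that $\mu$ satisfies $(\mathrm{P}_{m,p})$
if there are constants $C,\lambda\geq1$ such that
\begin{equation}
\osc_{m}(f;Q)\leq C\left(E_{\lambda Q}^{\mu}|\nabla^{m}f|^{p}\right)^{1/p},
\qquad\text{for all cubes }Q\text{ and all }f\in C^{\infty}(\mathbb{R}^{n}).
\label{poincare}
\end{equation}

The doubling measures satisfying $(\mathrm{P}_{1,p})$ are the $p$-admissible
measures of nonlinear potential theory \cite{HeKiMa}, and they include all
$A_{p}$ weights \cite{FaKeSe}. Keith and Zhong \cite{KeZh} proved that
$(\mathrm{P}_{1,p})$ is an open ended condition for $p>1$, and did so in every
complete doubling metric space.\footnote{See \cite{Eri} and \cite{KiLeVaZh} for
later proofs.} Inequalities of higher order underlie the descriptions of Sobolev
spaces by local polynomial approximation, see e.g. \cite{Cal} and \cite{LiLuWh}.
They are usually obtained by iterating an inequality of first order, and that
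leaves two basic questions untouched.

\begin{problem}
\label{prob}Suppose that a doubling measure $\mu$ satisfies $(\mathrm{P}_{m,p})$
for some $m\geq2$.
\begin{enumerate}
\item If $p>1$, must $\mu$ satisfy $(\mathrm{P}_{m,q})$ for some $q<p$?
\item For which pairs $(k,q)$ must $\mu$ satisfy $(\mathrm{P}_{k,q})$? In
particular, must $\mu$ be $p$-admissible?
\end{enumerate}
\end{problem}

We know of no earlier treatment of either question, and we answer both. If $\mu$
had to be $p$-admissible, then the first question would reduce to \cite{KeZh}.
This reduction turns out to be false, but the conclusion is nevertheless true.

\begin{theorem}
\label{open}Let $m\geq1$ and $1<p<\infty$, and suppose that $\mu$ is a doubling
measure on $\mathbb{R}^{n}$ satisfying $(\mathrm{P}_{m,p})$. Then $\mu$
satisfies $(\mathrm{P}_{m,q})$ for some $1<q<p$. The exponent $q$ and the new
constants depend only on $n$, $m$, $p$, the doubling constant, and the constants
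in (\ref{poincare}).
\end{theorem}

Since the maximal function of $\mu$ is bounded on $L^{p/q}(\mu)$, we obtain the
weighted form of Calder\'{o}n's maximal inequality \cite{Cal} at the exponent
$p$ itself.

\begin{corollary}
Under the hypotheses of Theorem \ref{open}, every smooth $f$ satisfies
\[
\int_{\mathbb{R}^{n}}\Big(\sup_{Q\ni x}\osc_{m}(f;Q)\Big)^{p}d\mu(x)
\leq C\int_{\mathbb{R}^{n}}|\nabla^{m}f|^{p}d\mu .
\]
\end{corollary}

\subsection{Comparison of different orders}

Our main theorem says that no increase of the exponent can compensate for
lowering the order by one.

\begin{theorem}
\label{main}Let $n\geq2$, $m\geq2$ and $1\leq q<\infty$. There is a bounded
continuous weight $w\in A_{\infty}(\mathbb{R}^{n})$ such that $d\mu=w\,dx$
satisfies $(\mathrm{P}_{m,1})$ but does not satisfy $(\mathrm{P}_{m-1,q})$.
\end{theorem}

From this we get the complete answer to the second part of Problem \ref{prob}.

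\begin{theorem}
\label{all}Let $m,k\geq1$ and $1\leq p,q<\infty$. The implication
$(\mathrm{P}_{m,p})\Longrightarrow(\mathrm{P}_{k,q})$ holds for all doubling
measures on $\mathbb{R}^{n}$ if and only if
\begin{align*}
q\geq p\text{ and }k\geq m, &\qquad\text{when }n\geq2,\\
q\geq p, &\qquad\text{when }n=1.
\end{align*}
\end{theorem}

\begin{remark}
The weight in Theorem \ref{main} depends on $q$. Within $A_{\infty}$ this cannot
be avoided, since every $A_{\infty}$ weight lies in some $A_{r}$, and then
satisfies $(\mathrm{P}_{k,r})$ for all $k$. On the line, Theorem \ref{all} and
the theorem of Bj\"{o}rn, Buckley and Keith \cite{BjBuKe} show that
$(\mathrm{P}_{m,p})$ is equivalent to $A_{p}$ for every $m$.
\end{remark}

\begin{remark}
The closest precedent for Theorem \ref{main} that we know of concerns domains
rather than measures. Zobin \cite{Zob} showed that extendability of functions
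with bounded derivatives of a fixed higher order does not force the metric
condition that characterizes extendability in first order.
\end{remark}

\subsection{The method}

In both proofs we replace $f$ by local polynomial projections taken in
$L^{2}(\mu)$, and we control the resulting errors by a \emph{small multiple} of
the constant being estimated. In Theorem \ref{open} the smallness comes from
averaging truncations over many heights. That idea is due to Keith and Zhong
\cite{KeZh}, and an absorption of an a priori finite quantity also drives the
proof in \cite{Eri}.

The weight in Theorem \ref{main} is a lacunary series, each term of which lives
on an intersection of $m$ families of parallel layers. It exploits a count of
dimensions. If $\nu$ runs over $m$ directions in a plane, then the powers
$\nu^{\otimes(m-1)}$ span all symmetric $(m-1)$-tensors on that plane, while the
powers $\nu^{\otimes m}$ miss one dimension of the symmetric $m$-tensors. Thus
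all of $\nabla^{m-1}f$ can be moved into the gaps between the layers, but one
component of $\nabla^{m}f$ cannot. Layers at widely separated scales are the
sequential laminates of homogenization theory \cite{FrMu}, and the cancellation
in Lemma \ref{cancel} below is of the div-curl type \cite{Mur}.

\section{Preliminaries}

All functions are real-valued, and all cubes are open with sides parallel to the
axes. We write $\lambda Q$ for the concentric dilate of $Q$, and
$|Q|_{\mu}=\mu(Q)$. A nonzero locally finite Borel measure $\mu$ is
\emph{doubling} if $|2Q|_{\mu}\leq C_{\mathrm{doub}}|Q|_{\mu}$ for all $Q$. Such
a measure has infinite mass and does not charge the boundary of any cube. As
(\ref{poincare}) is local, it suffices to verify it for $f\in C_{c}^{\infty}$.

\subsection{Weighted polynomial projections}

Fix $m$, and let $\mathbb{E}_{Q}^{\mu}f\in\mathcal{P}_{m}$ be the orthogonal
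projection of $f$ onto $\mathcal{P}_{m}$ in $L^{2}(\mathbf{1}_{Q}\mu)$. We regard
it as a polynomial on all of $\mathbb{R}^{n}$. These are the projections behind
the weighted Alpert wavelets of \cite{RaSaWi}. The bound in part (2) below is
from \cite{Saw}, see also \cite[Subsection 2.3]{AlSaUr}.

\begin{lemma}
\label{proj}Let $\mu$ be doubling, let $f$ be smooth, and let $A\geq1$,
$0\leq j\leq m$ and $\ell=\ell(Q)$. With constants depending only on $n$, $m$,
$A$ and $C_{\mathrm{doub}}$, we have:
\begin{enumerate}
\item $\sup_{AQ}|\nabla^{j}P|\lesssim\ell^{-j}E_{Q}^{\mu}|P|$ for
$P\in\mathcal{P}_{m+1}$;
\item $\sup_{Q}|\mathbb{E}_{Q}^{\mu}f|\lesssim E_{Q}^{\mu}|f|$, and hence
$E_{Q}^{\mu}|f-\mathbb{E}_{Q}^{\mu}f|\lesssim\ell^{m}\osc_{m}(f;Q)$;
\item $\sup_{Q}|\nabla^{j}(\mathbb{E}_{R}^{\mu}f-\mathbb{E}_{Q}^{\mu}f)|
\lesssim\ell^{m-j}\osc_{m}(f;Q)$ if $R\subset Q$ and $\ell\leq A\ell(R)$;
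\item $\sup_{2Q}|\nabla^{j}(f-\mathbb{E}_{Q}^{\mu}f)|
\lesssim\ell^{m-j}\sup_{2Q}|\nabla^{m}f|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Equivalence of norms on $\mathcal{P}_{m+1}$ gives
$\sup_{AQ}|\nabla^{j}P|\lesssim\ell^{-j}\sup_{Q}|P|$. In particular
$|P|\geq\frac{1}{2}\sup_{Q}|P|$ on a subcube of $Q$ of side $c\ell$, and this
subcube carries a fixed fraction of $|Q|_{\mu}$. This proves (1). For
$P=\mathbb{E}_{Q}^{\mu}f$ we then have
\[
\sup_{Q}|P|^{2}\lesssim E_{Q}^{\mu}P^{2}=E_{Q}^{\mu}(fP)\leq\sup_{Q}|P|\ E_{Q}^{\mu}|f|,
\]
which is (2). For (3), apply (1) and (2) to
$\mathbb{E}_{R}^{\mu}(f-\mathbb{E}_{Q}^{\mu}f)$. For (4), first subtract from $f$
its Taylor polynomial of degree $m-1$ at the center of $Q$, and then use (1) and
(2).
\end{proof}

We will glue these projections together as follows. Let $R$ run over a bounded
number of subcubes of $Q$ with $\ell(R)\approx\ell$. Suppose that smooth
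functions $\varphi_{R}$ satisfy $|\nabla^{j}\varphi_{R}|\lesssim\ell^{-j}$ for
$j\leq m$, and that $\sum_{R}\varphi_{R}=1$ on an open set $O\subset Q$. Then
part (3) and the product rule show that
$F=\sum_{R}\varphi_{R}\mathbb{E}_{R}^{\mu}f$ satisfies
\begin{equation}
\ell^{-m}|F-\mathbb{E}_{Q}^{\mu}f|+|\nabla^{m}F|\lesssim\osc_{m}(f;Q)
\qquad\text{on }O.\label{glue}
\end{equation}

\subsection{Raising the order}

\begin{lemma}
\label{raise}Suppose that the doubling measure $\mu$ satisfies
$(\mathrm{P}_{m,p})$ with dilation $\lambda$. Then for all smooth $f$,
\begin{equation}
E_{Q}^{\mu}\left|\nabla^{m-1}f-E_{Q}^{\mu}\nabla^{m-1}f\right|^{p}
\lesssim\ell(Q)^{p}\,E_{\lambda Q}^{\mu}|\nabla^{m}f|^{p}.\label{top}
\end{equation}
Moreover, $\mu$ satisfies $(\mathrm{P}_{m+1,p})$.
\end{lemma}

\begin{proof}
For $\mu$-almost every $x\in Q$, let $Q_{i}(x)$ be the dyadic subcube of $Q$ of
side $2^{-i}\ell(Q)$ containing $x$. The constant tensors
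$\nabla^{m-1}\mathbb{E}_{Q_{i}(x)}^{\mu}f$ converge to $\nabla^{m-1}f(x)$ by Lemma
\ref{proj} (4). Hence Lemma \ref{proj} (3) and (\ref{poincare}) give
\[
\left|\nabla^{m-1}f(x)-\nabla^{m-1}\mathbb{E}_{Q}^{\mu}f\right|
\lesssim\ell(Q)\sum_{i=0}^{\infty}2^{-i}
\left(E_{\lambda Q_{i}(x)}^{\mu}|\nabla^{m}f|^{p}\right)^{1/p}.
\]
For each $i$ the cubes $\lambda Q_{i}(x)$ lie in $\lambda Q$ and have bounded
overlap, so Minkowski's inequality yields (\ref{top}).

Now apply (\ref{top}) on the cube $\lambda Q$ to each first derivative of $f$. If
$P$ is a polynomial of degree at most $m$ with
$\nabla^{m}P=E_{\lambda Q}^{\mu}\nabla^{m}f$, we obtain
\[
E_{\lambda Q}^{\mu}|\nabla^{m}(f-P)|^{p}
\lesssim\ell(Q)^{p}E_{\lambda^{2}Q}^{\mu}|\nabla^{m+1}f|^{p}.
\]
Then $(\mathrm{P}_{m,p})$ applied to $f-P$ gives $(\mathrm{P}_{m+1,p})$.
\end{proof}

\section{Self-improvement of the exponent}

In this section we prove Theorem \ref{open}. Let $\lambda_{0}$ be the dilation in
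$(\mathrm{P}_{m,p})$, set $\lambda=3\lambda_{0}$, and let
$\frac{1+p}{2}\leq q<p$. The implied constants below do not depend on $q$. Fix
$f\in C_{c}^{\infty}$ and $\delta>0$, and define
\[
g\equiv|\nabla^{m}f|+\delta,\qquad
\mathfrak{K}\equiv\sup_{Q}\frac{\osc_{m}(f;Q)}{(E_{\lambda Q}^{\mu}g^{q})^{1/q}}.
\]
Then $\mathfrak{K}<\infty$ by Taylor's theorem. It suffices to bound
$\mathfrak{K}$ independently of $f$ and $\delta$, for we can then let
$\delta\rightarrow0$. Fix a cube $Q_{0}$. After multiplying $f$ and $\delta$ by a
constant, we may assume that $E_{\lambda Q_{0}}^{\mu}g^{q}=1$.

\subsection{Truncation at a single height}

Let $M_{\mu}$ be the uncentered maximal operator of $\mu$ over cubes. For $t\geq1$
the open set $U_{t}\equiv\{M_{\mu}(\mathbf{1}_{\lambda Q_{0}}g^{q})>t^{q}\}$
satisfies
\begin{equation}
|U_{t}|_{\mu}\lesssim t^{-q}|Q_{0}|_{\mu},\qquad\text{and}\qquad
g\leq t\text{ on }\lambda Q_{0}\setminus U_{t}.\label{level}
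\end{equation}
Take the Whitney cubes $Q_{i}$ of $U_{t}$ and the associated partition of unity
$\varphi_{i}$, as in \cite[Chapter VI]{Ste}. The supports of the $\varphi_{i}$
are compact subsets of $U_{t}\cap2Q_{i}$, they are locally finite in $U_{t}$ with
bounded overlap, and $|\nabla^{j}\varphi_{i}|\lesssim\ell(Q_{i})^{-j}$. There is
$A=A(n)$ such that $AQ_{i}$ meets the complement of $U_{t}$. Moreover
$\ell(Q_{l})\approx\ell(Q_{i})$ and $2Q_{l}\subset AQ_{i}$ whenever the supports
of $\varphi_{i}$ and $\varphi_{l}$ meet.

Let $\mathcal{I}$ be the set of $i$ for which $2Q_{i}$ meets $\lambda_{0}Q_{0}$.
By doubling and (\ref{level}), there is $t_{0}\geq1$, independent of $q$, such
that $\lambda A\ell(Q_{i})\leq\ell(Q_{0})$ for all $i\in\mathcal{I}$ when
$t\geq t_{0}$. For these $i$ the cube $\lambda AQ_{i}$ lies in $\lambda Q_{0}$ and
contains a point outside $U_{t}$. Therefore
\begin{equation}
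\osc_{m}(f;AQ_{i})\leq\mathfrak{K}\,t,\qquad i\in\mathcal{I}.\label{whit}
\end{equation}
For $t\geq t_{0}$ define
\[
f_{t}\equiv f+\sum_{i\in\mathcal{I}}\varphi_{i}\left(\mathbb{E}_{Q_{i}}^{\mu}f-f\right),
\qquad
G_{t}\equiv\begin{cases}
\nabla^{m}f_{t} & \text{on }U_{t},\\
\nabla^{m}f & \text{off }U_{t}.
\end{cases}
\]
On $\lambda_{0}Q_{0}\cap U_{t}$ we have
$f_{t}=\sum_{i}\varphi_{i}\mathbb{E}_{Q_{i}}^{\mu}f$. So (\ref{glue}),
(\ref{level}) and (\ref{whit}) give
\begin{equation}
|G_{t}|\leq g\mathbf{1}_{\{g\leq t\}}+C\mathfrak{K}\,t\,\mathbf{1}_{U_{t}}
\qquad\text{on }\lambda_{0}Q_{0}.\label{grad}
\end{equation}
Parts (2) and (3) of Lemma \ref{proj} give
\begin{equation}
E_{Q_{0}}^{\mu}|f-f_{t}|\lesssim\frac{\mathfrak{K}\,t}{|Q_{0}|_{\mu}}
\sum_{i\in\mathcal{I}}\ell(Q_{i})^{m}|Q_{i}|_{\mu}
\lesssim\mathfrak{K}\,t^{1-q}\ell(Q_{0})^{m}.\label{diff}
\end{equation}

The partial sums of the series defining $f_{t}$ are smooth. By Lemma \ref{proj}
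(4) they converge uniformly to $f_{t}$, while their gradients of order $m$ remain
bounded and converge at every point to $G_{t}$. By dominated convergence,
(\ref{poincare}) therefore holds with $(f_{t},G_{t})$ in place of
$(f,\nabla^{m}f)$, and likewise for finite linear combinations of such pairs.

\subsection{Averaging and absorption}

Let $t_{j}=2^{j}t_{0}$ for $1\leq j\leq N$, and let $F$ and $G$ be the arithmetic
means of the $f_{t_{j}}$ and the $G_{t_{j}}$. Because the $t_{j}$ grow
geometrically, we have
$(\sum_{j}t_{j}\mathbf{1}_{U_{t_{j}}})^{p}\leq2^{p}\sum_{j}t_{j}^{p}\mathbf{1}_{U_{t_{j}}}$.
Hence (\ref{level}) and (\ref{grad}) imply
\[
E_{\lambda_{0}Q_{0}}^{\mu}|G|^{p}\lesssim t_{N}^{p-q}
+\frac{\mathfrak{K}^{p}}{N^{p}}\sum_{j=1}^{N}t_{j}^{p-q}
\leq t_{N}^{p-q}\left(1+\mathfrak{K}^{p}N^{1-p}\right).
\]
From (\ref{diff}) and $q\geq\frac{1+p}{2}$ we get
$E_{Q_{0}}^{\mu}|f-F|\lesssim N^{-1}\mathfrak{K}\,\ell(Q_{0})^{m}$. Applying
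(\ref{poincare}) to $(F,G)$, and then taking the supremum over $Q_{0}$, we arrive
at
\[
\mathfrak{K}\leq C_{0}\frac{\mathfrak{K}}{N}
+C_{0}\,t_{N}^{1-q/p}\left(1+\mathfrak{K}N^{1/p-1}\right).
\]
First choose $N$ so that $C_{0}N^{-1}+2C_{0}N^{1/p-1}\leq\frac{1}{2}$. Then choose
$q<p$ so that $t_{N}^{1-q/p}\leq2$. Since $\mathfrak{K}$ is finite, we conclude
that $\mathfrak{K}\leq4C_{0}$. This proves Theorem \ref{open}.

\section{A lacunary weight}

We now begin the proof of Theorem \ref{main}, so that $n,m\geq2$. Fix a smooth
$1$-periodic function $\chi\geq0$ of mean $1$ that vanishes on $[\frac{1}{2},1]$.
For parameters $0<\theta\leq\frac{1}{2}$ and
$0<\eta\leq\min\{\frac{\theta}{2},\frac{1}{16}\}$, and for $i\geq0$, set
\[
\nu_{i}\equiv\left(\cos\frac{\pi i}{m+1},\ \sin\frac{\pi i}{m+1},\ 0,\dots,0\right),
\qquad\varepsilon_{i}\equiv\eta^{i^{2}},\qquad
\chi_{i}(x)\equiv\chi\left(\frac{\nu_{i}\cdot x}{\varepsilon_{i}}\right).
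\]
Divide the indices into blocks $I_{j}\equiv\{jm,\dots,jm+m-1\}$, and define
\begin{equation}
w\equiv\sum_{j=0}^{\infty}\theta^{j}s_{j},\qquad
s_{j}\equiv\prod_{i\in I_{j}}\chi_{i},\qquad d\mu\equiv w\,dx.\label{weight}
\end{equation}
Clearly $w$ is bounded and continuous. The value of $\theta$ is fixed in Section
\ref{fail}, in terms of $m$ and $q$ only. After that, $\eta$ is taken small.
Implied constants may depend on $n$, $m$ and $\theta$, but \emph{never} on $\eta$.

\subsection{The directions}

Call a symmetric tensor on $\mathbb{R}^{n}$ \emph{planar} if it involves only the
first two coordinates. The planar $l$-tensors form a space of dimension $l+1$. By
Vandermonde's determinant, the $l$-th powers of any $l+1$ pairwise nonparallel
planar vectors are a basis of this space. Up to sign there are $m+1$ directions
$\nu_{i}$, and the block $I_{j}$ omits exactly one of them, namely the one with
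$i\equiv-j-1$ modulo $m+1$. Thus we have the following two properties.

\begin{description}
\item[(a)] For each $j$, the tensors $\nu_{i}^{\otimes(m-1)}$, $i\in I_{j}$, form
a basis of the planar $(m-1)$-tensors.

\item[(b)] The spaces
$V_{j}\equiv\operatorname{Span}\{\nu_{i}^{\otimes m}:i\in I_{j}\}$ depend only on
$j$ modulo $m+1$, and any $m+1$ consecutive ones intersect in $\{0\}$.
Consequently their orthogonal complements span all symmetric $m$-tensors on
$\mathbb{R}^{n}$.
\end{description}

\subsection{The scales}

Let $h_{j}\equiv\varepsilon_{jm+m-1}$ be the finest scale in $s_{j}$, so that
$|\nabla s_{j}|\lesssim1/h_{j}$, and put $h_{-1}=\infty$. Note that
$\varepsilon_{i}=\eta^{2i-1}\varepsilon_{i-1}$. To a cube $Q$ of side $\ell$ we
attach the integer $J=J(Q)\geq0$ for which $h_{J}<\ell\leq h_{J-1}$, and the norm
$\Vert\varphi\Vert_{Q}\equiv\sup|\varphi|+\ell\sup|\nabla\varphi|$.

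Let $X$ be a periodic primitive of $\chi-1$, and put
$X_{i}(x)=X(\nu_{i}\cdot x/\varepsilon_{i})$. For $\varphi\in C_{c}^{\infty}(3Q)$
and $j>J$, telescoping the product $s_{j}$ gives
\begin{equation}
\varphi\,(s_{j}-1)=\sum_{i\in I_{j}}\varepsilon_{i}\Psi_{i}\,\partial_{\nu_{i}}X_{i},
\qquad\text{where }\Psi_{i}\equiv\varphi\prod_{l\in I_{j},\ l<i}\chi_{l}.
\label{tele}
\end{equation}
Since $\ell>h_{J}\geq\varepsilon_{i-1}$ for $i\in I_{j}$, we have
\begin{equation}
\varepsilon_{i}|\nabla\Psi_{i}|\lesssim
\frac{\varepsilon_{i}}{\varepsilon_{i-1}}\Vert\varphi\Vert_{Q}
\leq\eta\Vert\varphi\Vert_{Q}.\label{slow}
\end{equation}

\begin{lemma}
\label{doub}Let $\eta$ be sufficiently small. For every cube $Q$, with $J=J(Q)$,
there is a number $w_{Q}\geq0$ such that
\begin{equation}
\sup_{10Q}|w-w_{Q}|\leq C_{1}\theta^{J},\qquad\text{and}\qquad
|Q|_{\mu}\gtrsim\theta^{J}\ell(Q)^{n},\label{size}
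\end{equation}
where $C_{1}\lesssim1$. Consequently
\begin{equation}
\sup_{10Q}w\lesssim\frac{|Q|_{\mu}}{\ell(Q)^{n}}.\label{RH}
\end{equation}
In particular $\mu$ is doubling, with a constant independent of $\eta$, and
$w\in A_{\infty}$.
\end{lemma}

\begin{proof}
Let $w_{Q}$ be the value of $\sum_{j<J}\theta^{j}s_{j}$ at the center of $Q$, and
let $\ell=\ell(Q)$. For $j<J$, the oscillation of $s_{j}$ on $10Q$ is at most
$C\ell/h_{j}\leq C\eta^{J-1-j}$. Since $\eta\leq\theta/2$, we get
\[
\sup_{10Q}|w-w_{Q}|\lesssim\sum_{j<J}\theta^{j}\eta^{J-1-j}
+\sum_{j\geq J}\theta^{j}\lesssim\theta^{J}.
\]
Next take $\varphi\in C_{c}^{\infty}(Q)$ with $0\leq\varphi\leq1$,
$\int\varphi\geq\frac{1}{2}\ell^{n}$ and $\Vert\varphi\Vert_{Q}\lesssim1$.
Integrating (\ref{tele}) by parts and using (\ref{slow}), we find that
$\int\varphi s_{J+1}\geq(\frac{1}{2}-C\eta)\ell^{n}$. This proves (\ref{size}).

Both parts of (\ref{size}) now give
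$\sup_{10Q}w\leq\ell^{-n}|Q|_{\mu}+2C_{1}\theta^{J}\lesssim\ell^{-n}|Q|_{\mu}$,
which is (\ref{RH}). Finally, (\ref{RH}) contains both the doubling condition and
a reverse H\"{o}lder inequality, so $w\in A_{\infty}$; see
\cite[Chapter V]{Ste2}.
\end{proof}

By (\ref{RH}), averages with respect to $\mu$ are dominated by Lebesgue averages.
The classical Poincar\'{e} inequality thus gives, for every cube $R$,
\begin{equation}
\osc_{m}(f;R)\lesssim\frac{1}{\ell(R)^{n}}\int_{R}|\nabla^{m}f|\,dx.
\label{classical}
\end{equation}

\section{The inequality of order $m$}

\begin{proposition}
\label{holds}For every $\theta$, the measure $\mu$ in (\ref{weight}) satisfies
$(\mathrm{P}_{m,1})$ when $\eta$ is sufficiently small.
\end{proposition}

\subsection{The cancellation lemma}

Tested against a slowly varying function, the components of $\nabla^{m}F$
orthogonal to $V_{j}$ hardly distinguish $s_{j}\,dx$ from $dx$.

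\begin{lemma}
\label{cancel}Let $j>J(Q)$, and let $\sigma$ be a symmetric $m$-tensor orthogonal
to $V_{j}$. Then for smooth $F$ and $\varphi\in C_{c}^{\infty}(3Q)$,
\[
\left|\int\varphi\,(s_{j}-1)\langle\sigma,\nabla^{m}F\rangle\,dx\right|
\lesssim\eta\,|\sigma|\,\Vert\varphi\Vert_{Q}\int_{3Q}|\nabla^{m}F|\,dx.
\]
\end{lemma}

\begin{proof}
Fix $i\in I_{j}$, and complete $\nu=\nu_{i}$ to an orthonormal basis by vectors
$\tau$. Since $\langle\sigma,\nu^{\otimes m}\rangle=0$, the operator
$\langle\sigma,\nabla^{m}\rangle$ has no term $\partial_{\nu}^{m}$. Hence
$\langle\sigma,\nabla^{m}F\rangle=\sum_{\tau}\partial_{\tau}u_{\tau}$, where each
$u_{\tau}$ is a linear combination of derivatives of $F$ of order $m-1$, and
$|\nabla u_{\tau}|\lesssim|\sigma||\nabla^{m}F|$. As $\partial_{\tau}X_{i}=0$, two
integrations by parts give
\[
\int\varepsilon_{i}\Psi_{i}\,\partial_{\nu}X_{i}\,\partial_{\tau}u_{\tau}\,dx
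=\varepsilon_{i}\int X_{i}\left(\partial_{\tau}\Psi_{i}\,\partial_{\nu}u_{\tau}
-\partial_{\nu}\Psi_{i}\,\partial_{\tau}u_{\tau}\right)dx.
\]
Now use (\ref{slow}), and sum over $\tau$ and $i$ in (\ref{tele}).
\end{proof}

The error in Lemma \ref{cancel} is an unweighted integral, which $\mu$ does not
control. We therefore apply the lemma not to $f$, but to a version of $f$ that
has been smoothed by means of the projections $\mathbb{E}_{R}^{\mu}$.

\subsection{The smoothed function}

Fix $f\in C_{c}^{\infty}$ and $\delta>0$, and this time put
\[
g\equiv|\nabla^{m}f|+\delta,\qquad
\mathfrak{K}\equiv\sup_{Q}\frac{\osc_{m}(f;Q)}{E_{10Q}^{\mu}g}<\infty.
\]
Fix a cube $Q$, with side $\ell$ and $J=J(Q)$, and normalize so that
$E_{10Q}^{\mu}g=1$. If $w_{Q}\geq2C_{1}\theta^{J}$, then $w\approx w_{Q}$ on $10Q$
by (\ref{size}), and (\ref{classical}) gives $\osc_{m}(f;Q)\lesssim1$. So we may
assume that $w_{Q}<2C_{1}\theta^{J}$, in which case
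\begin{equation}
\int_{10Q}g\,d\mu=|10Q|_{\mu}\lesssim\theta^{J}\ell^{n}.\label{norm}
\end{equation}

Let $\rho\equiv\varepsilon_{(J+m+2)m}$. Then $\rho\leq\eta h_{j}$ for all
$j\leq J+m+1$, and in particular $\rho\leq\eta\ell$. Take a grid of cubes $R$ of
side $\rho$, and a smooth partition of unity $\varphi_{R}$ with
$\supp\varphi_{R}\subset2R$ and $|\nabla^{l}\varphi_{R}|\lesssim\rho^{-l}$. Define
\[
F\equiv\sum_{R}\varphi_{R}\,\mathbb{E}_{R}^{\mu}f,\qquad b(R)\equiv\osc_{m}(f;3R).
\]
By (\ref{glue}) and Lemma \ref{proj} (2),
\begin{equation}
\sup_{R}|\nabla^{m}F|+\rho^{-m}E_{R}^{\mu}|f-F|\lesssim b(R).\label{local}
\end{equation}
In the sums below, $R$ runs over the cubes of the grid that meet $3Q$. The cubes
$30R$ then lie in $10Q$ and have bounded overlap. The definition of
$\mathfrak{K}$ therefore gives
\[
\sum_{R}|R|_{\mu}\,b(R)\leq\mathfrak{K}\sum_{R}\int_{30R}g\,d\mu
\lesssim\mathfrak{K}\,|10Q|_{\mu}.
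\]
Since $J(R)=J+m+2$, we have $|R|_{\mu}\gtrsim\theta^{J}\rho^{n}$ by (\ref{size}).
Together with (\ref{norm}) and (\ref{local}), this yields
\begin{equation}
E_{Q}^{\mu}|f-F|\lesssim\mathfrak{K}\rho^{m},\qquad
\int_{3Q}|\nabla^{m}F|\,dx\lesssim\rho^{n}\sum_{R}b(R)\lesssim\mathfrak{K}\ell^{n}.
\label{crude}
\end{equation}

On the layers we can do better. Let $J<j\leq J+m+1$. Then
$\sup_{R}s_{j}\leq\inf_{3R}s_{j}+C\eta$, because $\rho\leq\eta h_{j}$. Using
(\ref{classical}) for the first of these two terms and (\ref{crude}) for the
second, we obtain
\begin{align}
\int_{3Q}s_{j}|\nabla^{m}F|\,dx
&\lesssim\rho^{n}\sum_{R}\Big(\inf_{3R}s_{j}+\eta\Big)b(R)\label{fine}\\
&\lesssim\int_{10Q}s_{j}|\nabla^{m}f|\,dx+\eta\mathfrak{K}\ell^{n}
\lesssim(1+\eta\mathfrak{K})\ell^{n}.\nonumber
\end{align}
The last step uses $s_{j}\leq\theta^{-j}w\lesssim\theta^{-J}w$ and (\ref{norm}).

\subsection{Absorption}

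Combine Lemma \ref{cancel} with (\ref{crude}) and (\ref{fine}). For
$J<j\leq J+m+1$ and $\sigma\perp V_{j}$, this bounds
$|\int\varphi\langle\sigma,\nabla^{m}F\rangle dx|$ by
$C|\sigma|\Vert\varphi\Vert_{Q}(1+\eta\mathfrak{K})\ell^{n}$. By property (b),
these $\sigma$ span all symmetric $m$-tensors, and so
\begin{equation}
\left|\int\varphi\,\nabla^{m}F\,dx\right|\lesssim
\Vert\varphi\Vert_{Q}(1+\eta\mathfrak{K})\ell^{n},
\qquad\varphi\in C_{c}^{\infty}(3Q).\label{weak}
\end{equation}

Fix $\psi\in C_{c}^{\infty}((-\frac{1}{2},\frac{1}{2})^{n})$ with integral $1$ and
with vanishing moments of orders $1,\dots,m-1$. For $0<\kappa<1$, let $F_{\kappa}$
be the convolution of $F$ with $(\kappa\ell)^{-n}\psi(\cdot/\kappa\ell)$. Then
(\ref{weak}) shows that
$|\nabla^{m}F_{\kappa}|\lesssim\kappa^{-n-1}(1+\eta\mathfrak{K})$ on $Q$, and the
same bound follows for $\osc_{m}(F_{\kappa};Q)$. On the other hand, (\ref{RH}),
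Taylor's formula and (\ref{crude}) give
\[
E_{Q}^{\mu}|F-F_{\kappa}|\lesssim\frac{1}{\ell^{n}}\int_{Q}|F-F_{\kappa}|\,dx
\lesssim\frac{(\kappa\ell)^{m}}{\ell^{n}}\int_{3Q}|\nabla^{m}F|\,dx
\lesssim(\kappa\ell)^{m}\mathfrak{K}.
\]
Adding the first estimate in (\ref{crude}), and taking the supremum over $Q$, we
have altogether
\[
\mathfrak{K}\leq C_{2}\kappa^{-n-1}
+C_{2}\left(\kappa^{m}+\kappa^{-n-1}\eta+\eta^{m}\right)\mathfrak{K},
\]
where $C_{2}$ is independent of $\kappa$, $\eta$, $f$ and $\delta$. Choose first
$\kappa$, and then $\eta$, so small that the coefficient of $\mathfrak{K}$ on the
right is at most $\frac{1}{2}$. Then $\mathfrak{K}\leq2C_{2}\kappa^{-n-1}$, and
letting $\delta\rightarrow0$ proves Proposition \ref{holds}.

\section{Failure of the inequality of order $m-1$\label{fail}}

Throughout this section $k=m-1$. Fix a smooth $1$-periodic function $\Phi$ with
$\Phi^{(k)}=1$ on $[0,\frac{1}{2}]$. Such a function is obtained by taking
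periodic primitives of a function of mean zero.

\subsection{Moving a tensor field into the gaps}

Let $A$ be a smooth field of planar $k$-tensors, and let $j\geq1$. By property (a)
we can write $A=\sum_{i\in I_{j}}a_{i}\nu_{i}^{\otimes k}$, and we define
\[
T_{j}A\equiv\sum_{i\in I_{j}}a_{i}
\left[1-\Phi^{(k)}\left(\frac{\nu_{i}\cdot x}{\varepsilon_{i}}\right)\right]\nu_{i}^{\otimes k},
\qquad
S_{j}A\equiv\sum_{i\in I_{j}}\varepsilon_{i}^{k}a_{i}\,
\Phi\left(\frac{\nu_{i}\cdot x}{\varepsilon_{i}}\right).
\]
Put $[A]_{j}\equiv\sum_{l=0}^{k}h_{j}^{l}\sup|\nabla^{l}A|$. The scales $h_{j-1}$
and $\varepsilon_{i}$, $i\in I_{j}$, are all at least $h_{j}$. So by the product
rule there is $\Lambda\geq1$, depending only on $m$, such that
\begin{equation}
|T_{j}A(x)|\leq\Lambda|A(x)|,\qquad[T_{j}A]_{j}\leq\Lambda[A]_{j-1},\qquad
T_{j}A=0\text{ on }\{s_{j}\neq0\}.\label{T}
\end{equation}
For the last assertion, note that where $s_{j}\neq0$, each of the numbers
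$\nu_{i}\cdot x/\varepsilon_{i}$, $i\in I_{j}$, lies in $[0,\frac{1}{2}]$ modulo
$1$.

Next, $\varepsilon_{i}\leq\eta^{j}h_{j-1}$ for $i\in I_{j}$. The terms of
$\nabla^{k}S_{j}A$ in which every derivative falls on $\Phi$ add up to $A-T_{j}A$.
Each of the remaining terms is bounded by $C\varepsilon_{i}^{l}|\nabla^{l}A|$ for
some $1\leq l\leq k$. Thus
\begin{equation}
\left|\nabla^{k}S_{j}A-(A-T_{j}A)\right|\lesssim\eta^{j}[A]_{j-1},\qquad
|S_{j}A|\lesssim(\eta^{j}h_{j-1})^{k}[A]_{j-1}.\label{S}
\end{equation}

\subsection{The test functions}

\begin{proposition}
\label{fails}Let $\theta=\frac{1}{2}\Lambda^{-q}$, and let $\eta$ be small enough
for Lemma \ref{doub}. Then $\mu$ does not satisfy $(\mathrm{P}_{k,q})$.
\end{proposition}

\begin{proof}
Fix $J\geq1$. Starting from the constant field $A_{J-1}\equiv\nabla^{k}(x_{1}^{k})$,
define
\[
A_{j}\equiv T_{j}A_{j-1}\quad(j\geq J),\qquad
f_{N}\equiv x_{1}^{k}-\sum_{j=J}^{N}S_{j}A_{j-1}\quad(N\geq J).
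\]
By (\ref{T}) we have $[A_{j-1}]_{j-1}\lesssim\Lambda^{j-J}$. Since
$\eta\Lambda\leq\frac{1}{2}$, we can sum (\ref{S}) over $j$ to get
\begin{equation}
|\nabla^{k}f_{N}-A_{N}|\lesssim\eta^{J},\qquad
|f_{N}-x_{1}^{k}|\lesssim(\eta^{J}h_{J-1})^{k},\label{fN}
\end{equation}
uniformly in $N$ and $J$. Also by (\ref{T}), the field $A_{N}$ vanishes wherever
one of $s_{J},\dots,s_{N}$ is nonzero.

We next find a cube on which the earlier terms of $w$ vanish. Let $\nu$ be a
planar unit vector. Any cube of side at least $4\varepsilon$ contains a cube of
side $\varepsilon/4$ on which $\chi(\nu\cdot x/\varepsilon)=0$. Indeed, it suffices
to move the center by at most $\varepsilon$ in the direction $\nu$, so that
$\nu\cdot x/\varepsilon$ equals $\frac{3}{4}$ modulo $1$ there. Since
$h_{j}\leq h_{j-1}/16$, induction on $j$ produces a cube $Q^{\ast}$ of side
$h_{J-1}/4$ on which $s_{0}=\dots=s_{J-1}=0$. On $Q^{\ast}$ we therefore have
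\[
|A_{N}|^{q}w\leq\sup|A_{N}|^{q}\sum_{j>N}\theta^{j}s_{j}
\leq C\Lambda^{qN}\theta^{N}=C2^{-N}.
\]
Together with (\ref{fN}), this gives
\begin{equation}
\limsup_{N\rightarrow\infty}\left(E_{Q^{\ast}}^{\mu}|\nabla^{k}f_{N}|^{q}\right)^{1/q}
\lesssim\eta^{J}.\label{small}
\end{equation}

Now suppose that $(\mathrm{P}_{k,q})$ holds with constants $C_{3}$ and $\lambda$,
and let $Q=\lambda^{-1}Q^{\ast}$. Lemma \ref{proj} (1) shows that
$\osc_{k}(x_{1}^{k};Q)\geq c>0$, with $c$ independent of $J$. So (\ref{fN}) gives
$\osc_{k}(f_{N};Q)\geq c-C(\lambda\eta^{J})^{k}$ for all $N$. Comparing with
(\ref{small}), we obtain
\[
c\leq C(\lambda\eta^{J})^{k}+CC_{3}\,\eta^{J},
\]
which is false for large $J$.
\end{proof}

\section{Conclusion of the proofs}

\begin{proof}[Proof of Theorem \ref{main}]
Take $\theta=\frac{1}{2}\Lambda^{-q}$, and then take $\eta$ small enough for Lemma
\ref{doub} and Proposition \ref{holds}. The weight (\ref{weight}) is bounded,
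continuous and in $A_{\infty}$. It satisfies $(\mathrm{P}_{m,1})$ by Proposition
\ref{holds}, and it fails $(\mathrm{P}_{m-1,q})$ by Proposition \ref{fails}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{all}]
If $k\geq m$ and $q\geq p$, the implication follows from Lemma \ref{raise} and
H\"{o}lder's inequality. If $n=1$, every smooth function is a derivative of order
$m-1$. So (\ref{top}) shows that $(\mathrm{P}_{m,p})$ implies
$(\mathrm{P}_{1,p})$, and hence $(\mathrm{P}_{k,q})$ for all $k\geq1$ and
$q\geq p$.

Suppose next that $q<p$, in any dimension, and choose $q-1<a<p-1$. The weight
$|x_{1}|^{a}$ is in $A_{p}$. It therefore satisfies $(\mathrm{P}_{1,p})$ by
\cite{FaKeSe}, and $(\mathrm{P}_{m,p})$ by Lemma \ref{raise}. Let
$f_{\varepsilon}$ be a mollification at scale $\varepsilon$ of
$x_{1}^{k-1}\mathbf{1}_{\{x_{1}>0\}}$, and let $Q$ be the unit cube centered at
the origin. As $\varepsilon\rightarrow0$, the quantity
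$\osc_{k}(f_{\varepsilon};Q)$ has a positive limit, while for every fixed
$\lambda$,
\[
\int_{\lambda Q}|\nabla^{k}f_{\varepsilon}|^{q}|x_{1}|^{a}dx
\leq C_{\lambda}\varepsilon^{1+a-q}\rightarrow0.
\]
Thus $(\mathrm{P}_{k,q})$ fails.

Finally suppose that $n\geq2$ and $k<m$. The measure in Theorem \ref{main}
satisfies $(\mathrm{P}_{m,1})$, and hence $(\mathrm{P}_{m,p})$. If it satisfied
$(\mathrm{P}_{k,q})$, then by Lemma \ref{raise} it would satisfy
$(\mathrm{P}_{m-1,q})$, which it does not.
\end{proof}

\end{document}
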